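\documentclass[12pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0ex}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\net}{net}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\defn}[1]{\emph{#1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\title{\bf\Large A Greedy Proof of the Characterisation of Graphs
Quasi-Isometric to Graphs with Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hickingbotham and, independently, Nguyen, Scott and Seymour showed that the
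graphs quasi-isometric to graphs with bounded treewidth are those with a
tree-decomposition whose bags split into boundedly many sets of bounded weak
diameter. We give a short self-contained proof, based on one greedy rule and
one monotone quantity. If each bag splits into $k$ sets of weak diameter at
most $d$, then we obtain a $(4k+6d)$-quasi-isometry to a graph with treewidth
at most $2k-1$. Doubling the constant brings the treewidth down to the optimal
value $k$. The corresponding characterisations for pathwidth and linewidth
also follow.
\end{abstract}

\section{Introduction}

Coarse graph theory studies the features of a graph that remain visible from
far away~\cite{GP}.\footnote{Graphs are simple, and are finite except in
statements about lines and linewidth. We write $\NN=\{1,2,\dots\}$.} From this
viewpoint, quasi-isometric graphs are the same, and one would like to
recognise the graphs that are quasi-isometric to members of a familiar class.
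For bounded treewidth, this problem was solved by Hickingbotham~\cite{Hick}
and by Nguyen, Scott and Seymour~\cite{NSS}. The purpose of this paper is to
give a simpler proof of their characterisation. We begin with the terminology.

Write $\dist_G$ for distance in a graph $G$. For $q\in\NN$, we say that $G$ is
\defn{$q$-quasi-isometric} to a graph $H$ if there is a map
$\phi\colon V(G)\to V(H)$, called a \defn{$q$-quasi-isometry}, such that every
vertex of $H$ is within distance $q$ of the image of $\phi$ and, for all
$u,v\in V(G)$,
\[
 q^{-1}\dist_G(u,v)-q\leq\dist_H(\phi(u),\phi(v))\leq q\dist_G(u,v)+q.
\]

Given a tree $T$, a \defn{$T$-decomposition} $(T,\beta)$ of $G$ assigns a
\defn{bag} $\beta(t)\subseteq V(G)$ to each node $t$, so that the two ends of
each edge of $G$ share a bag, and the nodes whose bags contain a given vertex
$v$ induce a non-empty subtree $T_v$. Its \defn{width} is one less than the
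size of its largest bag. Minimising the width over all trees gives the
\defn{treewidth} of $G$, and minimising over all paths gives the
\defn{pathwidth}.

A set of vertices has \defn{weak diameter} at most $d$ if its members are
pairwise within distance $d$ in $G$. A decomposition is \defn{$(k,d)$-centred}
if each bag can be partitioned into at most $k$ such sets. The following is
the main theorem of~\cite{Hick}, with an explicit constant in the first item.

\begin{thm}\label{TW}
For all $c,d,k\in\NN$ and every graph $G$:
\begin{itemize}
\item If $G$ has a $(k,d)$-centred tree-decomposition, then $G$ is
$(4k+6d)$-quasi-isometric to a graph with treewidth at most $2k-1$.
\item If $G$ is $c$-quasi-isometric to a graph with treewidth at most $k$,
then $G$ has a $(k+1,3c^2)$-centred tree-decomposition.
\end{itemize}
\end{thm}

Decompositions with $k=1$ were treated earlier by Berger and
Seymour~\cite{BS}. Our proof does not change the underlying tree, so it gives
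the pathwidth version at the same time.

\begin{thm}\label{PW}
Theorem~\ref{TW} holds with path-decompositions and pathwidth in place of
tree-decompositions and treewidth.
\end{thm}

A \defn{line} is a linearly ordered set. Replacing trees by lines and subtrees
by intervals defines \defn{line-decompositions} and the \defn{linewidth} of a
possibly infinite graph. In Section~\ref{SecLine}, we recover the third
characterisation in~\cite{Hick} by compactness.

\begin{thm}\label{LW}
Theorem~\ref{TW} holds for possibly infinite graphs, with line-decompositions
and linewidth in place of tree-decompositions and treewidth.
\end{thm}

Nguyen, Scott and Seymour~\cite{NSS} obtained width $k$ rather than $2k-1$,
and observed that this is best possible. Their argument gives a quasi-isometry
constant of order $kd$. As an application of our construction, we obtain the
same width in Section~\ref{SecOpt} with a constant of order $k+d$.

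\begin{thm}\label{Opt}
For all $d,k\in\NN$, if a graph has a $(k,d)$-centred tree-decomposition
(path-decomposition), then it is $(8k+12d)$-quasi-isometric to a graph with
treewidth (pathwidth) at most $k$.
\end{thm}

The difficulty in Theorem~\ref{TW} lies in its first item. The proof
in~\cite{Hick} passes to a graph with bounded tree independence number and
then invokes a weak diameter colouring lemma of Dvo\v{r}\'ak and
Norin~\cite{DN}. That lemma is proved by a double induction on a precolouring
extension statement, and its bound is superexponential in $k$. The proof
in~\cite{NSS} is direct. It builds a hierarchy of connected sets, called
cores, whose lifetimes are defined recursively in terms of one another, and
analyses them in a dozen or so claims. Our proof needs no colouring, no
hierarchy and no induction on $k$. We run the greedy algorithm once at each
node, and the analysis consists of noting that a packing number decreases.

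Some ingredients come from earlier work. The plan of representing each bag by
at most $k$ objects, bounding how often a vertex changes representative, and
contracting consecutive copies of an object is due to Nguyen, Scott and
Seymour~\cite{NSS}. Distel~\cite{Distel} uses centres that are inherited along
a tree-decomposition and prioritised by age, for a different theorem in which
the bags already have bounded size. Maintaining a maximal scattered set with
few changes is also a known approach to dynamic $k$-centre clustering;
see~\cite{BCFLP}. Our contribution is the rule~\eqref{Rule} and its analysis
in Lemma~\ref{Centres}.

\section{Treewidth and Pathwidth}\label{SecTree}

This section contains the entire proof of Theorems~\ref{TW} and~\ref{PW}. We
start with the easy direction. The argument is the one in~\cite{Hick}, and is
included for completeness.

\begin{lem}\label{Easy}
Let $c,k\in\NN$ and let $T$ be a tree or a line. If $H$ has a
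$T$-decomposition of width at most $k$ and $G$ is $c$-quasi-isometric to $H$,
then $G$ has a $(k+1,3c^2)$-centred $T$-decomposition.
\end{lem}

\begin{proof}
Let $(T,\gamma)$ be the decomposition and $\phi$ the quasi-isometry. For
$v\in V(G)$, let $B_v$ be the ball of radius $c$ about $\phi(v)$ in $H$, and
put $v$ in $\beta(t)$ whenever $B_v$ meets $\gamma(t)$. As $H[B_v]$ is
connected, these $t$ form a non-empty subtree or interval. If $uv\in E(G)$,
then $\dist_H(\phi(u),\phi(v))\leq 2c$, so $B_u$ meets $B_v$ and hence $u$ and
$v$ share a bag. Finally, whenever $B_u$ meets $B_v$ we have
$\dist_G(u,v)\leq c(2c+c)=3c^2$. So grouping the vertices $v\in\beta(t)$
according to a chosen element of $B_v\cap\gamma(t)$ gives the required
partition of $\beta(t)$.
\end{proof}

Here is the idea for the other direction. Moving down from the root, we choose
at most $k$ centres for each bag, greedily and oldest first. The candidates
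are the vertices of the bag, together with those centres of the parent that
are still close to the bag. A vertex $v$ is unaffected by younger candidates,
and no older candidate can arrive after $v$ does. So the centre of $v$ changes
only when an older centre ceases to be a candidate. Such a centre is far from
all remaining candidates, and so this cannot happen often.

Fix a graph $G$, an integer $d\in\NN$ and a linear order $\leq$ on $V(G)$. A
set of vertices is \defn{$r$-scattered} if its members are pairwise at
distance more than $r$ in $G$. For $X\subseteq V(G)$, let $\mu(X)$ be the
largest size of a $d$-scattered subset of $X$, and let
$X^{\leq v}=\{x\in X\colon x\leq v\}$. Define $\net(X)$ by scanning $X$ in
increasing order and selecting each vertex that is at distance more than $3d$
from all previously selected vertices. Since each decision depends only on the
earlier selections, we have the following.

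\begin{obs}\label{Greedy}
For every $X\subseteq V(G)$ and $v\in X$:
\begin{enumerate}[(a)]
\item $\net(X)$ is $3d$-scattered, and contains a vertex $a\leq v$ with
$\dist_G(a,v)\leq 3d$;
\item $\net(X^{\leq v})=\net(X)^{\leq v}$; and
\item if $\net(X)\subseteq Y\subseteq X$, then $\net(Y)=\net(X)$.
\end{enumerate}
\end{obs}

When $T$ is rooted, we write $t_v$ for the node of $T_v$ closest to the root.
In the next lemma, $f_t(v)$ is the centre that serves $v$ at the node $t$.

\begin{lem}\label{Centres}
Let $(T,\beta)$ be a $(k,d)$-centred decomposition of a graph $G$, where $T$
is a rooted tree. Then there are maps $f_t\colon\beta(t)\to V(G)$, for
$t\in V(T)$, such that:
\begin{enumerate}[(i)]
\item $\dist_G(v,f_t(v))\leq 3d$ whenever $v\in\beta(t)$;
\item each $f_t$ takes at most $k$ values; and
\item for each vertex $v$, as $t$ moves along any path in $T_v$ starting at
$t_v$, the value $f_t(v)$ changes at most $2k-1$ times.
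\end{enumerate}
\end{lem}

\begin{proof}
Order the vertices $v$ by increasing depth of $t_v$, breaking ties
arbitrarily. Let $X_r=\beta(r)$ for the root $r$, and for each node $t$ with
parent $s$, let
\begin{equation}\label{Rule}
 X_t=\beta(t)\cup\{a\in\net(X_s)\colon \dist_G(a,\beta(t))\leq d\}.
\end{equation}
For $v\in\beta(t)$, let $f_t(v)$ be the first vertex of $\net(X_t)$ within
distance $3d$ of $v$. It exists by Observation~\ref{Greedy}(a), and (i) holds.

Replace each vertex of $\net(X_t)$ by a vertex of $\beta(t)$ within distance
$d$ of it. As $\net(X_t)$ is $3d$-scattered, this gives a $d$-scattered set of
the same size. Hence $|\net(X_t)|\leq\mu(\beta(t))\leq k$, which proves (ii).

For (iii), let $Y_t=X_t^{\leq v}$ for each node $t$ of $T_v$. By
Observation~\ref{Greedy}(a) and~(b), $f_t(v)$ is the first vertex of
$\net(Y_t)$ within distance $3d$ of $v$. Consider a step of the path, from a
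node $s$ to its child $t$. Any $u\in X_t\setminus X_s$ lies in
$\beta(t)\setminus\beta(s)$, so $t_u=t$ and therefore $u>v$. Thus
$Y_t\subseteq Y_s$, and $\mu(Y_t)\leq\mu(Y_s)$.

Suppose that $f_t(v)\neq f_s(v)$. By Observation~\ref{Greedy}(c), some
$a\in\net(Y_s)$ is not in $Y_t$. Then $a\in\net(X_s)\setminus X_t$, so
$\dist_G(a,\beta(t))>d$ by~\eqref{Rule}. The vertices of
$X_t\setminus\beta(t)$ lie in $\net(X_s)\setminus\{a\}$, so they too are at
distance more than $d$ from $a$. Hence $a$ extends every $d$-scattered subset
of $Y_t$ to a larger one of $Y_s$, and $\mu(Y_t)<\mu(Y_s)$.

Finally, $1\leq\mu(Y_t)\leq 2k$ throughout the path, because $v\in Y_t$ and
$X_t$ consists of a bag and at most $k$ further vertices. So there are at most
$2k-1$ changes.
\end{proof}

It remains to turn the centres into a graph.

\begin{lem}\label{Main}
Let $d,k\in\NN$ and let $T$ be a tree. If $G$ has a $(k,d)$-centred
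$T$-decomposition, then $G$ is $(4k+6d)$-quasi-isometric to a graph with a
$T$-decomposition of width at most $2k-1$.
\end{lem}

\begin{proof}
Root $T$ and apply Lemma~\ref{Centres} to the given decomposition $(T,\beta)$.
Let $V_t=\{(f_t(v),t)\colon v\in\beta(t)\}$, so $|V_t|\leq k$. Let $J$ be the
graph on $\bigcup_t V_t$ in which distinct pairs $(a,s)$ and $(b,t)$ are
adjacent if $\dist_T(s,t)\leq1$ and $\dist_G(a,b)\leq 6d+1$. Taking $V_r$ at
the root $r$, and $V_s\cup V_t$ at each node $t$ with parent $s$, gives a
$T$-decomposition of $J$ of width at most $2k-1$. Obtain $H$ from $J$ by
contracting every edge of the form $(a,s)(a,t)$. Then $H$ inherits such a
decomposition.

Each vertex of $H$ arises from pairs with a common first coordinate, which we
call its \defn{position}. For $v\in\beta(t)$, let $h(v,t)$ be the vertex of
$H$ arising from $(f_t(v),t)$. Define $\phi(v)=h(v,t_v)$. As $s$ moves from
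$t_v$ to $t$, the pairs $(f_s(v),s)$ form a path in $J$ by~(i), and all but at
most $2k-1$ of its edges are contracted by~(iii). Therefore
\begin{equation}\label{Near}
 \dist_H(\phi(v),h(v,t))\leq 2k-1\qquad\text{whenever }v\in\beta(t).
\end{equation}
In particular, every vertex of $H$ is within distance $2k-1$ of the image of
$\phi$.

If $uv\in E(G)$, choose $t$ with $u,v\in\beta(t)$. By~(i), $h(u,t)$ and
$h(v,t)$ are equal or adjacent, so $\dist_H(\phi(u),\phi(v))\leq4k-1$
by~\eqref{Near}. Hence, for all $u,v\in V(G)$,
\begin{equation}\label{Upper}
 \dist_H(\phi(u),\phi(v))\leq(4k-1)\dist_G(u,v).
\end{equation}
Conversely, each $v$ is within distance $3d$ of the position of $\phi(v)$, and
the positions of adjacent vertices of $H$ are within distance $6d+1$. Hence
\begin{equation}\label{Lower}
 \dist_G(u,v)\leq(6d+1)\dist_H(\phi(u),\phi(v))+6d.
\end{equation}
So $\phi$ is a $(4k+6d)$-quasi-isometry.
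\end{proof}

Together, Lemmas~\ref{Easy} and~\ref{Main} prove Theorems~\ref{TW}
and~\ref{PW}.

\section{Optimal Width}\label{SecOpt}

The bound $2k-1$ comes from placing all of $V_s\cup V_t$ in one bag. As
in~\cite{NSS}, we can instead exchange the vertices one at a time, provided
that few edges join $V_s$ to $V_t$. We arrange this by keeping only a maximal
matching.

\begin{proof}[Proof of Theorem~\ref{Opt}]
Continue with the notation from the proof of Lemma~\ref{Main}, and modify $J$
as follows. Within each $V_t$, join distinct $(a,t)$ and $(b,t)$ whenever
$\dist_G(a,b)\leq12d+2$. For each $st\in E(T)$, extend the edges of the form
$(a,s)(a,t)$ to a maximal matching $M_{st}$ among the edges of $J$ between
$V_s$ and $V_t$, and delete the other edges between these two sets. Call the
result $J'$. Contracting the same edges as before gives a graph $H'$ with
$V(H')=V(H)$.

Every deleted edge $xy$ shares an end with an edge of the corresponding
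matching, say $xy'$, and then $x,y',y$ is a path in $J'$. So
$\dist_{H'}\leq2\dist_H$. Also, the positions of adjacent vertices of $H'$ are
within distance $12d+2$. Thus \eqref{Near}--\eqref{Lower} hold for $H'$ with
the constants doubled, and $\phi$ is an $(8k+12d)$-quasi-isometry to $H'$.

To decompose $J'$, give each node $t$ the bag $V_t$. For each $st\in E(T)$,
write $M_{st}=\{x_1y_1,\dots,x_my_m\}$, where $x_i\in V_s$, $y_i\in V_t$ and
$m\leq k$. Subdivide $st$ with $m$ nodes, and give the $i$th one from $s$ the
bag $\{y_1,\dots,y_i,x_i,\dots,x_m\}$. This decomposition has width at most
$k$ and is inherited by $H'$. It is indexed by a path if $T$ is a path.
\end{proof}

\section{Linewidth}\label{SecLine}

We now allow infinite graphs. A line need not have a first element or
consecutive elements, so the rule~\eqref{Rule} does not apply directly. We
apply it to finite pieces and take a limit, recording only which centres are
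to be identified.

Let $(L,\beta)$ be a $(k,d)$-centred line-decomposition of $G$. Let
$L_v=\{t\in L\colon v\in\beta(t)\}$ and
$\Omega=\{(v,t)\colon t\in L,\ v\in\beta(t)\}$. The \defn{span} $I_x$ of a set
$x\subseteq\Omega$ is the smallest interval of $L$ containing the second
coordinates of its members.

\begin{lem}\label{Limit}
There is an equivalence relation $\sim$ on $\Omega$ such that:
\begin{enumerate}[(A)]
\item if $(u,s)\sim(v,t)$, then $\dist_G(u,v)\leq6d$;
\item each $t\in L$ lies in the spans of at most $k$ classes; and
\item for each vertex $v$, as $t$ runs through any finite increasing sequence
in $L_v$, the class of $(v,t)$ changes at most $2k-1$ times.
\end{enumerate}
\end{lem}

\begin{proof}
Any failure of these conditions, or of the axioms for an equivalence relation,
is witnessed by finitely many elements of $\Omega$ and $L$. Since
$\{0,1\}^{\Omega\times\Omega}$ is compact, it suffices to find such a relation
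on $\Omega\cap(W\times F)$, with $F$ in place of $L$, for all finite non-empty
$W\subseteq V(G)$ and $F\subseteq L$.

Regard $F$ as a path rooted at its first element, with bags $\beta(t)\cap W$.
The proof of Lemma~\ref{Centres} involves only vertices that lie in bags, and
never uses that the bags cover the edges. So it provides maps $f_t$ for these
bags, with distances still measured in $G$. Put $(u,s)\sim(v,t)$ if
$f_s(u)=f_t(v)$ and this vertex is a value of $f_p$ for every $p\in F$ between
$s$ and $t$. This is an equivalence relation, and (A) and (C) follow from (i)
and (iii). A class whose span contains $t\in F$ has a member of the form
$(w,t)$, so (B) follows from~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LW}]
The second item is given by Lemma~\ref{Easy}. For the first, let the vertices
of $H$ be the classes from Lemma~\ref{Limit}. Join distinct classes $x$ and
$y$ if $I_x\cup I_y$ is an interval and there are $(u,s)\in x$ and
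$(v,t)\in y$ with $\dist_G(u,v)\leq1$. Let $h(v,t)$ be the class of $(v,t)$,
and let $\phi(v)=h(v,t)$ for an arbitrary $t\in L_v$.

By (C), $L_v$ splits into at most $2k$ maximal intervals on which $h(v,\cdot)$
is constant. The values on consecutive intervals are adjacent in $H$, so
\eqref{Near} holds. If $uv\in E(G)$ and $u,v\in\beta(t)$, then $h(u,t)$ and
$h(v,t)$ are equal or adjacent, which gives \eqref{Upper}. Condition (A) gives
\eqref{Lower}. So $\phi$ is a $(4k+6d)$-quasi-isometry.

Let $L'$ be the line of all initial segments of $L$, including $\varnothing$
and $L$, ordered by inclusion. For a class $x$, let $D_x$ be the set of
elements of $L$ that precede all of $I_x$. Put $x$ in the bag of $C\in L'$
whenever $D_x\subseteq C\subseteq D_x\cup I_x$. These $C$ form a non-empty
interval of $L'$. If $xy\in E(H)$ and, say, $D_x\subseteq D_y$, then
$D_y\subseteq D_x\cup I_x$ since $I_x\cup I_y$ is an interval. So the bag of
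$D_y$ contains both $x$ and $y$, and we have a line-decomposition of $H$.

If $x$ is in the bag of $C$, then $I_x$ contains a non-empty final segment of
$C$ or a non-empty initial segment of $L\setminus C$. Any finitely many spans
of the same kind have a common element, so by (B) there are at most $k$
classes of each kind. Hence $H$ has linewidth at most $2k-1$.
\end{proof}

\end{document}
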